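\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rest}{\upharpoonright}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textit{#1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{The Complete Spectral Transition for a Class of Random Sparse Models in $d\geq 2$ Dimensions}
\author{Claude}
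\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the absolutely continuous, singular continuous and pure point subspaces of a Kronecker sum of $d\geq2$ random Jacobi matrices with exponentially sparse bumps. The result holds for all values of the parameters and for all weights in the sum, equal weights and identical copies included. It rests on a pointwise bound, with optimal exponent, for the Fourier--Stieltjes transform of the one--dimensional spectral measure. This bound holds once an integrable function is subtracted from the measure, and is in general false otherwise.
\end{abstract}

\section{Introduction and Summary}

Anderson \cite{An} predicted that disorder localizes a quantum particle, and that extended and localized states may occupy different parts of one band. Sparse operators, whose study goes back to Pearson \cite{Pe}, provide models in which such transitions can be located exactly. This paper concerns the separable sparse model of Marchetti and Wreszinski \cite{MW}. (For the Anderson model proper, which is not treated here, see the recent preprints \cite{O1,O2}.)

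Fix $p\in(0,1)$ and an integer $\beta\geq2$. Let $a_1=\beta-1$ and $a_j-a_{j-1}=\beta^j$. Let $\omega_j$, $j\geq1$, be independent and uniform on $\{-j,\ldots,j\}$, with joint law $\nu$ and expectation $\E$. Put $p_k=p$ if $k=a_j+\omega_j$ for some $j$ (a ``bump''), and $p_k=1$ otherwise. For $\phi\in[0,\pi)\setminus\{\pi/2\}$ define, on $l^2(\{0,1,\ldots\})$,
\begin{equation}
(J^\omega_\phi u)_k=p_{k-1}u_{k-1}+p_ku_{k+1},\qquad u_{-1}=u_0\tan\phi .
\end{equation}
The essential spectrum is $[-2,2]$. We write $\mu=\mu^\omega_\phi$ for the spectral measure of the cyclic vector $\delta_0$. With $v=(1-p^2)/p$, set
\begin{equation}
r(\lambda)=1+\frac{v^2}{4-\lambda^2},\qquad
\alpha(\lambda)=\max\Big\{0,\,1-\frac{\log r(\lambda)}{\log\beta}\Big\}
\end{equation}
for $|\lambda|<2$, and $\alpha(\lambda)=0$ elsewhere. The set $I=\{\alpha>0\}$ is empty if $v^2\geq4(\beta-1)$. Otherwise
\[
I=(-\lambda^+,\lambda^+),\qquad \lambda^+=\sqrt{4-v^2/(\beta-1)} .
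\]
For almost every $(\omega,\phi)$ the spectrum is singular continuous (s.c.) in $I$, with local Hausdorff dimension $\alpha(\lambda)$, and pure point (p.p.) outside $I$. This is due to Zlato\v{s} \cite{Zl} for the diagonal analogue, and to Carvalho, Marchetti and Wreszinski \cite{CMW1,CMW2} for the present model.

Our object is the Kronecker sum
\begin{equation}\label{sum}
J^{(d)}_\theta=\theta_1J_1+\cdots+\theta_dJ_d ,
\end{equation}
where $J_i$ acts as $J^{\omega^i}_{\phi_i}$ on the $i$--th factor of the $d$--fold tensor product. The main theorem of \cite{MW} takes $d=2$, $\theta_1=1$, independent $\omega^1,\omega^2$ and $v^2<4(\sqrt\beta-1)$. It shows that, for \emph{almost every} $\theta_2\in[0,1]$, there is absolutely continuous (a.c.) spectrum in some interval around the center and p.p. spectrum near the edges. The extension to $d>2$ is indicated there. Three questions remained open.
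\begin{enumerate}
\item Where does each spectral type end, and is there any s.c. spectrum (\cite{MW}, part c. of the main theorem and Section 3)?
\item Is there a.c. spectrum for prescribed weights, in particular for $J\otimes1+1\otimes J$ (\cite{CMW3}, Section 1)?
\item Does the Fourier--Stieltjes transform of $|f|^2\mu$, with $f$ smooth, decay like $|t|^{-\alpha/2+\varepsilon}$ (\cite{MW}, last remark of Section 2)?
\end{enumerate}

For bumps that are sparser than exponential, Simon \cite{Si}, Krutikov and Remling \cite{KR} and the authors of \cite{CMW3} obtained pointwise decay, and with it a.c. Kronecker sums. In that regime the dimension equals one and there is no transition. For measures of fractional dimension, Marstrand's theorem \cite{Ma} gives absolute continuity for almost all weights when the dimensions add up to more than one. Damanik, Gorodetski and Solomyak \cite{DGS} proved a result for almost all parameters for the square Fibonacci Hamiltonian. Exceptional weights do occur for some measures \cite{NPS}. Recently Algom, Rodriguez Hertz and Wang \cite{ARW} ruled them out when one measure is nonlinear self--conformal and the other is self--conformal or Ahlfors regular. No such structure is available for $\mu^\omega_\phi$.

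We answer all three questions. Our main result (Theorem \ref{main}) says that the spectral type of (\ref{sum}) is decided by the single function $\alpha(\lambda_1)+\cdots+\alpha(\lambda_d)$ of the one--dimensional energies. The type is a.c. where this function exceeds $1$, p.p. where it vanishes, and s.c. in between. No condition is placed on $p$, $\beta$ or the nonzero weights, and the $\omega^i$ need not be independent. Corollary \ref{edges} gives the resulting edges. The third question has a negative answer as posed (Proposition \ref{false}) and a positive one modulo integrable functions (Theorem \ref{one}).

Section \ref{MR} derives the main result from Theorem \ref{one}, and Section \ref{COP} lists what remains open. The one--dimensional estimates are proved in the appendices. They do not use the spectral theorems quoted above.

\section{Main Result}\label{MR}

For a finite complex measure $\sigma$ on $\R$ let $\hat\sigma(t)=\int e^{-\ii t\lambda}d\sigma(\lambda)$. Fix a Schwartz function $\psi$ with $0\leq\hat\psi\leq1$, $\hat\psi=1$ on $[-\frac12,\frac12]$ and $\hat\psi=0$ off $[-1,1]$. Put $\psi_T(\lambda)=T\psi(T\lambda)$.

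\begin{definition}
For $\gamma>0$, we write $\sigma\in\cS_\gamma$ if there is $g\in L^1(\R)$ such that $\hat\sigma(t)-\hat g(t)=o(|t|^{-\gamma})$ as $|t|\to\infty$.
\end{definition}

This is a vector space, invariant under dilations. Part b. below extends the classical square integrability criterion used in \cite{KS,MW}.

\begin{proposition}\label{class}
\begin{enumerate}
\item[a.] $\cS_\gamma$ is closed in total variation. If $\sigma\in\cS_\gamma$ and $f\in L^1(|\sigma|)$, then $f\sigma\in\cS_\gamma$.
\item[b.] If $\sigma_i\in\cS_{\gamma_i}$ and $\gamma_1+\cdots+\gamma_k>1/2$, then $\sigma_1*\cdots*\sigma_k$ is a.c.
\end{enumerate}
\end{proposition}

\begin{pf}
Let $\sigma_k\in\cS_\gamma$, with associated functions $g_k$, and let $\sum\|\sigma_k\|<\infty$. Put $\tilde g_k=g_k+(\sigma_k-g_k)*\psi_{T_k}$. For $T_k$ large,
\[
\|\tilde g_k\|_1\leq2^{-k}+\|\psi\|_1\|\sigma_k\|,\qquad
|t|^\gamma\big|\hat\sigma_k(t)-\widehat{\tilde g_k}(t)\big|\leq2^{-k},
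\]
and the last expression still tends to $0$ as $|t|\to\infty$. Thus $\sum\tilde g_k$ serves for $\sum\sigma_k$, and $\cS_\gamma$ is closed. It is invariant under multiplication by the functions $e^{\ii s\lambda}$, whose span is dense in $L^1(|\sigma|)$. This proves a.

For b., write $\sigma_i=g_i+\rho_i$ and expand. Every term containing some $g_i$ is a.c., and $\rho_1*\cdots*\rho_k$ has a square integrable transform.
\end{pf}

\begin{theorem}\label{one}
For all $p$, $\beta$ and $\phi$ there is a set $\Omega_\phi$ with $\nu(\Omega_\phi)=1$ such that the following hold for $\omega\in\Omega_\phi$.
\begin{enumerate}
\item[a.] $\mu$ is p.p. on $\R\setminus I$ and has no atoms in $I$.
\item[b.] For every $s>0$, $\mu\rest\{\alpha<s\}$ is carried by countably many compact sets of upper box dimension at most $s$.
\item[c.] For every $\gamma>0$, $\mu\rest\{\alpha>2\gamma\}$ belongs to $\cS_\gamma$.
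\end{enumerate}
\end{theorem}

Parts a. and b. refine the known one--dimensional transition, since they hold for each boundary condition and exclude no set of energies. They are proved in Appendix \ref{PRU}. Part c. is the essential new estimate, and is proved in Appendices \ref{DEC} and \ref{JET}.

We can now state the main result. Put $D(\lambda_1,\ldots,\lambda_d)=\sum_i\alpha(\lambda_i)$, and let $\mathsf E(\cdot)$ be the joint spectral measure of the commuting operators $J_1,\ldots,J_d$.

\begin{theorem}\label{main}
Let $d\geq2$. For all $\omega^i\in\Omega_{\phi_i}$ and all nonzero real $\theta_1,\ldots,\theta_d$, the spectral subspaces of $J^{(d)}_\theta$ are
\begin{enumerate}
\item[a.] $\mathcal H_{\rm ac}=\mathrm{Ran}\,\mathsf E(\{D>1\})$,
\item[b.] $\mathcal H_{\rm pp}=\mathrm{Ran}\,\mathsf E(\{D=0\})$,
\item[c.] $\mathcal H_{\rm sc}=\mathrm{Ran}\,\mathsf E(\{0<D<1\})$.
\end{enumerate}
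\end{theorem}

\begin{pf}
Let $\mu^i=\mu^{\omega^i}_{\phi_i}$ and $\boldsymbol\mu=\mu^1\times\cdots\times\mu^d$. On $L^2(\boldsymbol\mu)$ the operator is multiplication by $\Pi(\lambda)=\sum\theta_i\lambda_i$. It suffices to show that $\boldsymbol\mu(\{D=1\})=0$, and that $\Pi$ maps the restrictions of $\boldsymbol\mu$ to the three regions to measures of the stated types.

On $\{D>0\}$ some coordinate $\lambda_i$ lies in $I$, where $\mu^i$ has no atoms. With the other coordinates fixed, each of the equations $D=1$ and $\Pi=\mathrm{const}$ has at most two solutions $\lambda_i\in I$. By Fubini's theorem $\boldsymbol\mu(\{D=1\})=0$, and the image of $\boldsymbol\mu\rest\{D>0\}$ has no atoms. On $\{D=0\}$ all factors are p.p., hence so is the image.

The region $\{D<1\}$ is the union of the sets $\prod_i\{\alpha<s_i\}$, over rational $s_i>0$ with $\sum s_i<1$. Upper box dimension is subadditive under products and does not increase under $\Pi$. By Theorem \ref{one}b., the image of $\boldsymbol\mu\rest\{D<1\}$ is therefore carried by a Lebesgue null set.

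Finally, $\{D>1\}$ is the union of the sets $\{\alpha(\lambda_i)>2\gamma_i\text{ for all }i\in N\}$, where $N\subset\{1,\ldots,d\}$ and the $\gamma_i>0$ are rational with $\sum_{i\in N}\gamma_i>1/2$. The image of $\boldsymbol\mu$ restricted to such a set is a convolution of $d$ measures. By Theorem \ref{one}c. and Proposition \ref{class}b., the convolution of those with $i\in N$ is already a.c.
\end{pf}

Below, $\sigma_{\rm pp}$ is the closure of the set of eigenvalues. The assumption $|\tan\phi_i|\leq1$ only serves to exclude an isolated eigenvalue of $J^{\omega^i}_{\phi_i}$ outside $[-2,2]$.

\begin{corollary}\label{edges}
Let moreover $\theta_i>0$ and $|\tan\phi_i|\leq1$. If $v^2\geq4(\beta-1)$, then $J^{(d)}_\theta$ is p.p. Otherwise:
\begin{enumerate}
\item[a.] There is a.c. spectrum if and only if $v^2<4(\beta^{1-1/d}-1)$. In that case $\sigma_{\rm ac}=[-E_{\rm ac},E_{\rm ac}]$, where
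\[
E_{\rm ac}=\sup\Big\{\sum\theta_i\lambda_i:\ \lambda\in[-2,2]^d,\ D(\lambda)>1\Big\}.
\]
\item[b.] $\sigma_{\rm pp}=\{\sum\theta_i\lambda_i:\ \lambda^+\leq|\lambda_i|\leq2\text{ for all }i\}$.
\item[c.] $\sigma_{\rm sc}=[-E_{\rm sc},E_{\rm sc}]$, where $E_{\rm sc}=2\sum\theta_i-(2-\lambda^+)\min\theta_i$. When there is a.c. spectrum, $E_{\rm ac}<E_{\rm sc}$.
\end{enumerate}
\end{corollary}

\begin{pf}
The first assertion is the case $D\equiv0$. The row sums of $J^{\omega^i}_{\phi_i}$ are at most $2$ in absolute value, so $\mathrm{supp}\,\boldsymbol\mu=[-2,2]^d$. In this cube, each of the three regions is open or is the closure of its interior. Each spectrum is therefore the closure of the image of its region under $\Pi$. This gives b. The region $\{D>1\}$ is symmetric and star--shaped, and it is nonempty exactly when $d\,\alpha(0)>1$. This gives a.

For c., say $\theta_1=\min\theta_i$. Clearly $|\Pi|<E_{\rm sc}$ on $\{D>0\}$. Take $x\in I$ so close to $\lambda^+$ that $\alpha(x)+\alpha(0)<1$, and start from $(x,2,\ldots,2)$. Move $\lambda_3,\ldots,\lambda_d$ to $-2$ one at a time, then $\lambda_2$ to $-x$, then $\lambda_1$ to $-x$, and then $\lambda_2$ to $-2$. This path stays in $\{0<D<1\}$ and joins its starting point to the opposite point. Now let $x\to\lambda^+$. Lastly, $D>1$ forces two coordinates to lie in $I$, whence $E_{\rm ac}<E_{\rm sc}$.
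\end{pf}

\begin{remark}\rm
Let all $\theta_i=1$. Since $\alpha$ is concave on $I$,
\[
E_{\rm ac}=\max_k\Big\{k\sqrt{4-v^2/(\beta^{1-1/k}-1)}+2(d-k)\Big\},
\]
over those $2\leq k\leq d$ for which the radicand is positive. In particular, let $J=J^\omega_0$ and $v^2<4(\sqrt\beta-1)$. Then $J\otimes1+1\otimes J$ has, almost surely,
\begin{gather*}
E_{\rm ac}=2\sqrt{4-v^2/(\sqrt\beta-1)},\qquad E_{\rm sc}=2+\lambda^+,\\
\sigma_{\rm pp}=[-4,-2\lambda^+]\cup[\lambda^+-2,2-\lambda^+]\cup[2\lambda^+,4].
\end{gather*}
\end{remark}

\begin{remark}\rm
The condition on $v$ in \cite{MW} is thus necessary for a.c. spectrum when $d=2$, and s.c. spectrum fills the whole interval left undecided there. Eigenvalues from opposite edges of the two bands add up to eigenvalues inside that interval. So the spectrum there is not purely continuous, contrary to a statement at the end of the proof in \cite{MW}.
\end{remark}

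\begin{remark}\rm
The exponent in Theorem \ref{one}c. is optimal: for $\gamma<1/2$, no nonzero restriction of $\mu$ to a subset of $\{\alpha<2\gamma\}$ lies in $\cS_\gamma$. Indeed, let $\sigma\in\cS_\gamma$, and let $X$ be compact with upper box dimension less than $s<2\gamma$. Let $h_\delta$ be the indicator of the $\delta$--neighborhood of $X$, mollified at scale $\delta$. Plancherel's theorem and the Schwarz inequality give $\int h_\delta\,d(\sigma-g)=O(\delta^{(1-s)/2}\delta^{\gamma-1/2})\to0$. Hence $\sigma(X)=0$, and Theorem \ref{one}b. applies.
\end{remark}

\section{Conclusions and Open Problems}\label{COP}

When a.c. spectrum is present, the separable model has two sharp edges on each side of the band. The a.c. spectrum ends at $E_{\rm ac}$, and all continuous spectrum ends at $E_{\rm sc}$. No weight is resonant. The picture differs from Anderson's in that the a.c. spectrum is pure on no interval, because states localized in some directions supply s.c. spectrum at the same energies. The proof of Theorem \ref{main} is unchanged if $p$ and $\beta$ vary from factor to factor.

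We have not determined the decay rate of $\widehat{|f|^2\mu}$ itself, nor the regularity of the a.c. densities. Our argument also needs the range of $\omega_j$ to grow with $j$. The case of bounded displacements remains open, as do sparse models that are not separable.

\appendix

\section{Pr\"ufer Variables and Typical Orbits}\label{PRU}

Write $\lambda=2\cos\varphi$, and regard functions and measures on $(-2,2)$ as living on $(0,\pi)$. All estimates are uniform for $\varphi$ in compact sets. Let $u$ solve the eigenvalue equation with $u_0=1$ and $u_{-1}=\tan\phi$, and put $w_k=u_k-e^{-\ii\varphi}p_{k-1}u_{k-1}$. If $p_k=1$, then $w_{k+1}=e^{\ii\varphi}w_k$. At a bump this rotation is followed by $w\mapsto Aw+B\bar w$, where
\[
B=\frac{\ii ve^{-\ii\varphi}}{2\sin\varphi},\qquad A=\frac1p-B,\qquad |A|^2=1+|B|^2=r(\lambda).
\]
Define the real analytic functions, $2\pi$--periodic in $x$,
\[
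\kappa(\varphi,x)=2\arg(A+Be^{-\ii x}),\qquad P(\varphi,x)=1+\partial_x\kappa=|A+Be^{-\ii x}|^{-2}.
\]
The map $x\mapsto x+\kappa$ is a M\"obius map of the circle, and $P$ is a Poisson kernel of radius $\rho=|B/A|$, with $1-\rho^2=1/r$. The mean values over $x$ are
\begin{equation}\label{means}
\langle P\rangle=1,\qquad\langle P\log P\rangle=\log r,\qquad\langle P^2\rangle=2r-1 .
\end{equation}
Let $x_j$ be twice the argument of the amplitude entering the $j$--th bump, and write $x_j=y_{j-1}+2\omega_j\varphi$. Then
\begin{equation}\label{rec}
y_j=\Phi_j(\varphi,y_{j-1}):=y_{j-1}+\kappa(\varphi,y_{j-1}+2\omega_j\varphi)+2\beta^{j+1}\varphi .
\end{equation}
The maps $\Phi_j$ are independent. An \emph{orbit} is a solution of (\ref{rec}) on a range of indices, with any starting value. The \emph{true orbit} starts from $y_0=2\arg w_0+2\beta\varphi$. Along an orbit put
\[
P_j=P(\varphi,x_j),\qquad P_{i,j}=\prod_{i<l\leq j}P_l=\frac{\partial y_j}{\partial y_i}.
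\]
Let $Q_n(\varphi)=P_{0,n}$ along the true orbit. Between bumps $n$ and $n+1$ we have $|w_k|^2=|w_0|^2/Q_n$. Hence
\begin{equation}\label{eig}
\lambda\text{ is an atom of }\mu\iff\sum_n\beta^n/Q_n<\infty .
\end{equation}

Let $\mu_n$ be the spectral measure when only the first $n$ bumps are kept. The standard formula for an eventually free Jacobi matrix (see \cite{KR,CMW3}) reads, on $(-2,2)$,
\begin{equation}\label{dens}
d\mu_n=WQ_n\,d\varphi,\qquad W=\frac{2\sin^2\varphi}{\pi|w_0|^2}.
\end{equation}
In particular $\int Q_nd\varphi\leq C$ on compact sets. The moments of $\mu$ and $\mu_n$ agree up to order $\beta^n$. Jackson's theorem on polynomial approximation thus gives, for $k\geq1$ and large $n$,
\begin{equation}\label{jack}
\Big|\int h\,d\mu-\int h\,d\mu_n\Big|\leq C_k\beta^{-kn}\|h^{(k)}\|_\infty .
\end{equation}

Put $\tau_j=2\omega_j\varphi$. We have $|\E e^{\ii k\tau_j}|\leq((2j+1)|\sin k\varphi|)^{-1}$. So, if $\varphi_*/\pi$ is irrational,
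\begin{equation}\label{equi}
\text{the law of $\tau_j$ mod $2\pi$ tends to the uniform law as }(j,\varphi)\to(\infty,\varphi_*).
\end{equation}
Averages over a fixed number of consecutive $\tau_j$ then converge uniformly on compact families of continuous functions.

\begin{lemma}\label{stab}
Consider a real orbit on $a\leq j\leq b$. For complex $h,z$ put
\[
d_j=|z|P_{a,j}+|h|\sum_{a<i\leq j}\beta^iP_{i,j},\qquad\Sigma=\sum_{j=a}^bd_j .
\]
There are $c,C>0$, independent of the orbit and its length, with the following property. As long as $\Sigma\leq c$, the orbit with data $(\varphi+h,y_a+z)$ is analytic in $(h,z)$, and the absolute changes of all the $y_j$ and $\log P_j$ add up to at most $C\Sigma$. The same holds for the backward orbit with data $(\varphi,y_b+z)$, with $d_j=|z|/P_{j,b}$.
\end{lemma}

\begin{pf}
The functions $\kappa$ and $\log P$ are analytic and bounded near the real domain. While they are small, the changes $z_j$ of $y_j$ therefore satisfy
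\[
|z_j|\leq P_j|z_{j-1}|e^{C'|z_{j-1}|}+C'\beta^j|h|
\]
with $C'\geq1$. By induction, $|z_j|\leq C'd_j\exp(C'\sum_{i<j}|z_i|)\leq2C'd_j$ if $c$ is small. The change of $\log P_j$ is $O(|z_{j-1}|+\beta^j|h|)$. The inverse maps are treated in the same way.
\end{pf}

Fix $\varphi_*$ with $\varphi_*/\pi$ irrational, and put $r_*=r(2\cos\varphi_*)$. Given an integer $L$ and multiples $a<b$ of $L$, define along an orbit
\[
\Delta_k=\frac1L\log P_{(k-1)L,kL}-\log r_*,\qquad
\cE_{a,b}=\frac L{b-a}\sum_{a<kL\leq b}\Delta_k^2 .
\]
If $\cE_{a,b}\leq4\eta^2$, the Schwarz inequality gives $L\sum|\Delta_k|\leq2\eta(b-a)$, and so
\begin{equation}\label{typ}
|\log P_{i,j}-(j-i)\log r_*|\leq2\eta(b-a)+CL\qquad(a\leq i\leq j\leq b).
\end{equation}

\begin{lemma}\label{ld}
Given $\eta,\delta\in(0,1)$, there are $L$, a closed interval $U$ centered at $\varphi_*$, and $c,C>0$ such that the true orbit satisfies
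\[
\E\big[Q_n\mathbf 1(\cE_{a,b}>\eta^2)\big]\leq Ce^{-cn}
\]
whenever $\varphi\in U$, $b\leq n$ and $b-a\geq\delta n$.
\end{lemma}

\begin{pf}
Suppose first that $\varphi=\varphi_*$ and that the $\tau_j$ are exactly uniform. Under the weight $P_{(k-1)L,kL}$, the $L$ angles $x_j$ involved are then independent with density $P$. By (\ref{means}) and the law of large numbers, the mean of $P_{(k-1)L,kL}\,e^{\Delta_k^2}$ is at most $e^{\eta^2/4}$ for large $L$. Fix such an $L$.

Now use (\ref{equi}). For small $U$ and large $k$, the actual expectations of $P_{(k-1)L,kL}\,e^{\Delta_k^2}$ and $P_{(k-1)L,kL}$, conditional on the past, are at most $e^{\eta^2/2}$ and $e^{\delta\eta^2/4}$. Use the first bound inside $(a,b]$ and the second outside. Markov's inequality bounds the quantity in the lemma by
\[
Ce^{-\eta^2(b-a)/2L+\delta\eta^2n/4L}\leq Ce^{-\delta\eta^2n/4L}.
\]
\end{pf}

\begin{pf}[Proof of Theorem \ref{one}a. and b]
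Let $\varphi=\pi k/N$ in lowest terms, $N\geq2$. Then $\tau_j$ is asymptotically uniform on the multiples of $2\pi/N$. The average of $\log P$ over $N$ equally spaced points is at most
\[
\log(1-\rho^2)-\tfrac2N\log(1-\rho^N)\leq0 .
\]
The strong law for bounded martingale differences gives $\limsup n^{-1}\log Q_n\leq0$ almost surely. By (\ref{eig}), $\mu$ almost surely gives no mass to $\pi\mathbb Q\cap(0,\pi)$.

We claim that, almost surely,
\begin{equation}\label{lyap}
n^{-1}\log Q_n\to\log r(\lambda)\quad\text{for $\mu$--a.e. }\lambda\in(-2,2).
\end{equation}
Take $\varphi_*,\eta,L,U$ as in Lemma \ref{ld}, and a smooth $\zeta\geq0$ supported in $U$ with $\zeta(\varphi_*)>0$. For $n\in L\mathbb N$ put
\[
\Gamma_n=\{\varphi\in U:\cE_{0,n}\leq\eta^2\},\qquad h_n=\zeta\min\{1,\beta^{n/2}\mathrm{dist}(\cdot,\Gamma_n)\}.
\]
By Lemma \ref{ld} and (\ref{jack}), $\sum_n\int h_nd\mu<\infty$ almost surely. So $\mu$--a.e. $\varphi$ with $\zeta(\varphi)>0$ is within $\beta^{-n/2}$ of $\Gamma_n$ for all large $n$. Since $|\partial_\varphi\log Q_j|\leq C^j$, (\ref{typ}) gives $\log Q_j(\varphi)=j\log r_*+O(\eta n)$ for $j\leq c_0n$, where $c_0>0$ does not depend on $\eta$. Hence $\limsup|j^{-1}\log Q_j-\log r_*|\leq C\eta$. Both $\eta$ and $U$ may be taken as small as we wish, and countably many of the sets $\{\zeta>0\}$ cover the irrational points. This proves (\ref{lyap}). Part a. follows from (\ref{lyap}) and (\ref{eig}), because $r=\beta$ at no more than two points and the spectrum outside $[-2,2]$ is discrete.

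For b., let $1<r_0<\beta$ and $\varepsilon>0$. Let $X$ be the set of $\varphi$ in a given compact interval such that $|\log Q_n-n\log r_0|\leq\varepsilon n+M$ for all $n$. On $X$ we have $P_{i,j}\leq C\beta^{j-i}e^{2\varepsilon n}$ for $i\leq j\leq n$. By Lemma \ref{stab}, for large $n$, $Q_n\geq cr_0^ne^{-\varepsilon n}$ within distance $\beta^{-n}e^{-3\varepsilon n}$ of $X$. As $\int Q_n\leq C$, the set $X$ is covered by $C(\beta/r_0)^ne^{4\varepsilon n}$ intervals of length $\beta^{-n}$. By (\ref{lyap}), countably many such sets with $(\beta/r_0)e^{4\varepsilon}\leq\beta^s$ carry $\mu\rest\{0<\alpha<s\}$. On $\{\alpha=0\}$ the measure is p.p.
\end{pf}

\section{The Decay Estimate}\label{DEC}

Fix $\varphi_*$ with $\varphi_*/\pi$ irrational and $r_*<\beta$. In this appendix and the next we write $r$ for $r_*$. The constant $C_0$, and the constants implied by $O(\cdot)$ \emph{in exponents}, depend only on $p,\beta,\phi,\varphi_*$. Other constants may depend on every parameter except $n$, and $n$ is always large.

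\begin{proposition}\label{key}
Let $\varepsilon>0$ be small and $q=\lceil\varepsilon^{-2}\rceil$. There are a closed interval $U$ centered at $\varphi_*$, a number $c>0$, and random functions $F_n,G_n$ on $U$, with $F_n$ smooth, such that
\begin{gather}
\E\int_U\big(|Q_n-Q_{n-1}-F_n|+|F_n-G_n|\big)d\varphi\leq e^{-cn},\label{k1}\\
\int_U(|F_n|+|F_n'|)\,d\varphi\leq\beta^ne^{O(\varepsilon n)},\qquad|G_n|\leq C_0^n,\label{k2}
\end{gather}
and, for every nonrandom measurable $f$ with $|f|\leq1$,
\begin{equation}\label{k3}
\Big\|\int_UfG_n\,d\varphi\Big\|_{L^{2q}(\nu)}\leq(r/\beta)^{n/2}e^{O(\varepsilon n)}.
\end{equation}
\end{proposition}

The telescoping over bumps is taken from \cite{KR,CMW3}, and the passage from high moments to uniform decay is classical \cite{Ka}. Summable $L^1$ bounds, scale by scale, also underlie \cite{ARW}.

\begin{pf}[Proof of Theorem \ref{one}c]
Let $\zeta\geq0$ be smooth and supported in $U$, with $\zeta(\varphi_*)>0$. For a function $F$ on $U$, let $F^\sharp(\lambda)$ be the density of the measure $\zeta WF\,d\varphi$ with respect to $d\lambda$. By (\ref{k2}) there are $T_n=\beta^ne^{O(\varepsilon n)}$ with $\|F_n^\sharp-F_n^\sharp*\psi_{T_n}\|_1\leq e^{-\varepsilon n}$. Together with (\ref{k1}), this shows that
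\[
g=Q_{n_0}^\sharp+\sum_{n>n_0}\big((Q_n-Q_{n-1})^\sharp-G_n^\sharp*\psi_{T_n}\big)
\]
almost surely converges in $L^1$. Since $\mu_n\to\mu$ weakly,
\[
|\widehat{\zeta\mu}(t)-\hat g(t)|\leq\sum_{n>n_0:\ T_n\geq|t|}\big|\widehat{G_n^\sharp}(t)\big| .
\]
Apply (\ref{k3}) and Markov's inequality at the $e^{O(n)}$ points of a $(C_0\beta)^{-n}$--net of $[-T_n,T_n]$. The derivative of $\widehat{G_n^\sharp}$ is at most $CC_0^n$. Hence
\[
\sup_{|t|\leq T_n}\big|\widehat{G_n^\sharp}(t)\big|\leq(r/\beta)^{n/2}e^{O(\varepsilon n)}
\]
outside an event of probability $e^{O(n)-2q\varepsilon n}$. These probabilities are summable for small $\varepsilon$.

Given $\gamma<\alpha(2\cos\varphi_*)/2$, a sufficiently small $\varepsilon$ therefore yields $\zeta\mu\in\cS_\gamma$ almost surely. The points of $\pi\mathbb Q$ carry no mass, so a countable covering and Proposition \ref{class}a. give the assertion for all rational $\gamma$. The other values follow by approximating $\gamma$ from above and using Proposition \ref{class}a. again.
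\end{pf}

The rest of this appendix proves Proposition \ref{key}. The difficulty is that each $\omega_j$ acts at all energies at once, so different energy intervals are not independent. On a short interval, however, $y_j(\varphi)$ is nearly a polynomial whose coefficients have a well spread distribution. Averaging over these coefficients will replace independence.

\subsection*{The choice of parameters}

After $\varepsilon$ and $q$ we choose $S,K,\eta,L,U$, in this order. Let $\ell$ be the largest multiple of $L$ with $S\ell\leq(1-\varepsilon)n$, and put
\[
m=n-S\ell,\qquad R=e^{4S\eta\ell},\qquad k_0=\beta^{4q\ell},\qquad k_1=r^{m/8}.
\]
\begin{itemize}
\item The integer $S\geq2/\varepsilon$ is so large that $k_0\beta^\ell\leq k_1^{1/2}$.
\item The integer $K\geq2q$ is so large that $C_0^n\beta^{-K\ell/2}\leq\beta^{-4n}$.
\item The number $\eta\leq\frac15\log r$ is so small that $R^{K^2}\leq e^{\varepsilon\ell}$, $R^4\leq(\beta/r)^\ell$, and Lemma \ref{jets} applies.
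\item $L$ and $U$ come from Lemma \ref{ld} with $\delta=1/(2S)$. Then $U$ is shrunk as Lemma \ref{jets} requires.
\end{itemize}
A quantity is \emph{negligible} if it is $O(e^{-Mn})$ for every $M$. For $1\leq s\leq S$, \emph{block} $s$ is the range $(s-1)\ell<j\leq s\ell$. An orbit is \emph{regular} on this block if $\cE_{(s-1)\ell,s\ell}\leq4\eta^2$. On a run of regular blocks, (\ref{typ}) gives
\begin{equation}\label{reg}
R^{-3/4}r^{j-i}\leq P_{i,j}\leq R^{3/4}r^{j-i}.
\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_s=\chi(\cE_{(s-1)\ell,s\ell}/\eta^2)$.

\begin{lemma}\label{curve}
Let $a<b\leq S\ell$ be multiples of $\ell$, and let $\varphi_1\in U$. Let $y_a(\varphi)$ be real for real $\varphi$, and analytic with $|y_a'|\leq CR\beta^a$ on the disc $|\varphi-\varphi_1|\leq\beta^{-b}/R$. Suppose that the orbit at $\varphi_1$ is regular on all blocks in $(a,b]$. Then the $y_j$ and $\log P_j$, $a<j\leq b$, are analytic on this disc, and their oscillations on it add up to $O(R^{-1/4})$. Moreover $y_b'(\varphi_1)\geq3\beta^b$.
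\end{lemma}

\begin{pf}
By (\ref{reg}), Lemma \ref{stab} applies with
\[
\Sigma\leq C|h|\big(R^{7/4}\beta^ar^{b-a}+R^{3/4}\beta^b\big)\leq CR^{-1/4}.
\]
Also $y_b'=P_{a,b}y_a'+\sum_{a<i\leq b}(2\beta^{i+1}+O(i))P_{i,b}$. The first term is $o(\beta^b)$. The summands are positive except for bounded $i$, and those contribute $o(\beta^b)$. The summand $i=b$ is $(2\beta+o(1))\beta^b$.
\end{pf}

\subsection*{Construction of $F_n$ and $G_n$}

As functions of $y=y_{S\ell}$, the products $P_{S\ell,n}$ and $P_{S\ell,n-1}$ are Poisson kernels of two points $z,z'$ of the unit disc. Their ratio is bounded above and below, so $z$ and $z'$ are at bounded hyperbolic distance. Thus $|z-z'|\leq C(1-|z|)\leq C/\max_yP_{S\ell,n}$. The $k$--th Fourier coefficient of the difference of the two kernels is at most $\min\{2,|k||z-z'|\}$ in modulus.

If $\max_yP_{S\ell,n}\geq r^{m/2}$, let $H_S(\varphi,y)$ be $P_{S\ell,n}-P_{S\ell,n-1}$ with the Fourier modes $|k|\leq k_1$ removed. The removed part is at most $Ck_1^2r^{-m/2}=Cr^{-m/4}$. Otherwise let $H_S=0$. For $0\leq s<S$ define, along the orbit with $y_{s\ell}=y$,
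\begin{equation}\label{Hs}
H_s(\varphi,y)=\chi_{s+1}\,P_{s\ell,(s+1)\ell}\,H_{s+1}(\varphi,y_{(s+1)\ell}).
\end{equation}
The function $H_s$ is real and periodic in $y$, and it involves only the $\omega_j$ with $j>s\ell$. The chain rule gives
\begin{equation}\label{crude}
|H_s|+|\partial_yH_s|\leq C_0^{\,n-s\ell},
\end{equation}
and this fixes $C_0$. Along the true orbit put
\[
F_n=\chi_1\cdots\chi_S\,(Q_n-Q_{n-1}),\qquad G_n=H_0(\varphi,y_0(\varphi)).
\]

Let $n'$ be the largest multiple of $L$ not exceeding $n$. Suppose that $\cE\leq\eta^2$ on every block and on $(S\ell,n']$. Then all $\chi_s=1$, and $P_{S\ell,n}\geq r^{m/2}$ by (\ref{typ}). Call the complementary event bad. The integrand in (\ref{k1}) is at most $CQ_n\mathbf 1_{\rm bad}+Cr^{-m/4}Q_{S\ell}$. So (\ref{k1}) follows from Lemma \ref{ld} and $\int_UQ_{S\ell}\leq C$.

On the support of $F_n$, Lemma \ref{curve} and Cauchy's estimate give
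\[
\sum_{1\leq j\leq S\ell}\big(|y_j'|+|(\log P_j)'|\big)\leq R\beta^{S\ell}.
\]
The last $m$ steps cost a factor $e^{O(m)}$. Hence $|F_n'|\leq\beta^ne^{O(\varepsilon n)}Q_n$, which proves (\ref{k2}).

\begin{lemma}\label{low}
The Fourier coefficients of $H_s(\varphi,\cdot)$ of order $|k|\leq k_0$ are negligible, uniformly in $\varphi$ and $\omega$.
\end{lemma}

\begin{pf}
Take $y_{S\ell}$ as the variable of integration. The $k$--th coefficient becomes the mean of $H_S\cdot\chi_{s+1}\cdots\chi_Se^{-\ii ky_{s\ell}}$. On the support of the second factor, (\ref{reg}) and $r>1$ allow us to use the backward form of Lemma \ref{stab} for $|z|\leq1/R$. By Cauchy's estimates, the $M$--th derivative of that factor is $O((k_0R)^M)$. The coefficients of $H_S$ are bounded by $2$ and vanish up to order $k_1$. The mean is therefore $O((k_0R)^Mk_1^{1-M})=O(k_1^{1-M/2})$.
\end{pf}

\subsection*{Polynomial initial data}

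Let $\cJ=(\R/2\pi\mathbb Z)\times\R^K$ be the space of polynomials $Y(u)=\sum_{i=0}^KY_iu^i$, with $Y_0$ taken mod $2\pi$, equipped with Lebesgue measure. For $t=1,2,3$ put
\[
\cB_t=\{Y:\ |Y_i|\leq tR^i\text{ for }1\leq i\leq K\}.
\]
These sets have volume $e^{O(\varepsilon\ell)}$. Let $a=s\ell$, and let $V\subset U$ be an interval with left end $\varphi_0$ and length at most $\beta^{-a-\ell}$. To $Y\in\cB_3$ we attach the initial data
\begin{equation}\label{data}
y_a(\varphi)=Y(\beta^a(\varphi-\varphi_0)).
\end{equation}
They satisfy the derivative bound required in Lemma \ref{curve} around every point of $V$. Define
\[
Z_s(V,Y)=\int_Vf(\varphi)H_s(\varphi,y_a(\varphi))\,d\varphi
\]
and, for integers $\sigma>s$,
\[
\cM(s,\sigma)=\sup_{|V|\leq\beta^{-\sigma\ell}}\Big(\E\int_{\cB}|Z_s(V,Y)|^{2q}dY\Big)^{1/2q}.
\]
Here $\cB=\cB_1$ if $\sigma=s+1$, and $\cB=\cB_3$ if $\sigma\geq s+2$. For $s\leq S-2$ we shall prove
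\begin{align}
\cM(s,s+1)&\leq(\beta/r)^{\ell/2}e^{O(\varepsilon\ell)}\cM(s,s+2)+C\beta^{-4n},\label{split}\\
\cM(s,\sigma)&\leq r^\ell e^{O(\varepsilon\ell)}\cM(s+1,\sigma)+C\beta^{-4n}\qquad(\sigma\geq s+2).\label{move}
\end{align}
In both proofs $b=a+\ell$ and $b'=a+2\ell$.

\subsection*{Splitting an interval}

Let $|V|\leq\beta^{-b}$. Cut $V$ into at most $\beta^\ell$ consecutive intervals $V_i$ of length $\beta^{-b'}$, the last one possibly shorter. Let $Z^i(Y)$ be the contribution of $V_i$ to $Z_s(V,Y)$.

\begin{lemma}\label{count}
For every $\omega$ and every $Y\in\cB_2$, at most $\mathcal N=CR^4(\beta/r)^\ell$ of the $Z^i(Y)$ are nonzero.
\end{lemma}

\begin{pf}
Let $\Gamma$ be the set of $\varphi\in V$ at which $\chi_{s+1}\chi_{s+2}\neq0$, and put $\varrho=\beta^{-b}R^{-2}$. We claim that
\begin{equation}\label{mass}
\int_{|\varphi-\varphi_1|\leq\varrho/2}P_{b,b'}\,d\varphi\leq C\beta^{-b}\qquad(\varphi_1\in\Gamma).
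\end{equation}
By Lemma \ref{curve} and Cauchy's estimate for $y_b''$, we have $\mathrm{Re}\,y_b'\geq\beta^b$ for $|\varphi-\varphi_1|\leq\varrho$. Hence $\mathrm{Im}\,y_b\geq\beta^b\,\mathrm{Im}\,\varphi$ on the upper half of this disc.

In the variable $z=e^{\ii y}$, the map $\Phi_j$ is
\[
z\mapsto e^{2\ii\beta^{j+1}\varphi}\,\frac{Az+Be^{-2\ii\omega_j\varphi}}{\bar Be^{2\ii\omega_j\varphi}z+\bar A},
\]
where $A,B,\bar A,\bar B$ are continued analytically from real $\varphi$. Let $b<j\leq b'$ and let $\varphi$ lie in the half disc. On $|z|\leq1$ the fraction has no pole, and its modulus is at most $1+Cj\,\mathrm{Im}\,\varphi$. Because of the exponential factor, each of these maps sends the closed unit disc into itself. The denominator of their composition is therefore proportional to $1-\xi(\varphi)z$, with $\xi$ analytic and $|\xi|<1$. The function
\[
\mathrm{Re}\,\frac{1+\xi e^{\ii y_b}}{1-\xi e^{\ii y_b}}
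\]
is positive and harmonic on the half disc, and equals $P_{b,b'}$ on the diameter. At $\varphi_1+\ii\varrho/2$ it is at most $C/(\beta^b\varrho)$. Harmonic measure from that point has density at least $c/\varrho$ on the middle half of the diameter. This proves (\ref{mass}).

The set $\Gamma$ is covered by $CR^2$ intervals of radius $\varrho/4$ centered in $\Gamma$. By (\ref{reg}) and Lemma \ref{curve}, $P_{b,b'}\geq r^\ell/R$ within distance $\beta^{-b'}/R$ of $\Gamma$. If $N$ of the $V_i$ meet $\Gamma$, then (\ref{mass}) gives $N\beta^{-b'}r^\ell R^{-2}\leq CR^2\beta^{-b}$.
\end{pf}

\begin{pf}[Proof of (\ref{split})]
We use the Vandermonde argument familiar from the moment curve, in the form called Type II superorthogonality in \cite{Pi}. Fix $\omega$, and treat even and odd $i$ separately. Let $\varpi(Y)=\prod_{l=1}^K\chi(|Y_l|/R^l)$, and expand $\int\varpi|\sum_iZ^i|^{2q}dY$. We claim that every term in which some index occurs exactly once is negligible.

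Say this index belongs to the first factor. Expand each $H_s$ in its Fourier series, whose coefficients have absolute sum $O(C_0^n)$ by (\ref{crude}). We are led to the integrals
\[
\int\varpi(Y)\exp\Big(\ii\sum_{j=1}^{2q}n_jY(u_j)\Big)dY,
\]
with $n_j\in\mathbb Z$, $u_j\in[0,1]$, and $|u_1-u_j|\geq\beta^{-2\ell}$ for $j\neq1$. By Lemma \ref{low} we may assume $|n_1|>k_0$. The frequency of $Y_l$ is $\xi_l=\sum_jn_ju_j^l$. Combining the $\xi_l$ with the coefficients of the polynomial $\prod_{j\neq1}(u-u_j)$, which has degree less than $K$, we obtain
\[
C\max_l|\xi_l|\geq|n_1|\prod_{j\neq1}|u_1-u_j|\geq\beta^{2\ell}.
\]
If $\xi_0\neq0$, the integral vanishes. Otherwise it is negligible, by repeated integration by parts. This proves the claim.

The other terms add up to at most $C\int\varpi(\sum_i|Z^i|^2)^qdY$, because $\sum|Z^i|^k\leq(\sum|Z^i|^2)^{k/2}$ for $k\geq2$. By Lemma \ref{count} and H\"older's inequality, this is at most $C\mathcal N^{q-1}\sum_i\int_{\cB_2}|Z^i|^{2q}dY$. Moving the origin of $u$ to the left end of $V_i$ preserves volume, and it maps $\cB_2$ into $\cB_3$ since $R\beta^{-\ell}\to0$. Taking expectations,
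\[
\cM(s,s+1)^{2q}\leq C\mathcal N^q\beta^\ell\cM(s,s+2)^{2q}+\text{negligible}.
\]
This gives (\ref{split}).
\end{pf}

\subsection*{Crossing a block}

For the data (\ref{data}), let $\Psi Y\in\cJ$ be the Taylor polynomial of $u\mapsto y_b(\varphi_0+\beta^{-b}u)$. Call $Y$ regular if the orbit at $\varphi_0$ is regular on block $s+1$. In that case $\Psi Y\in\cB_1$, by Lemma \ref{curve} and Cauchy's estimates. The next lemma is proved in Appendix \ref{JET}. It is essential that its exponent does not depend on $K$.

\begin{lemma}\label{jets}
Let $\eta$ be small enough, given $S$ and $K$. Let $U$ be small enough, given also $L$. Then, for large $n$, all $\varphi_0\in U$ and all measurable $F\geq0$,
\[
\E\int_{\cB_3}\mathbf 1(Y\text{ regular})\,F(\Psi Y)\,dY\leq e^{3\ell}\int_{\cB_1}F\,dY .
\]
\end{lemma}

\begin{pf}[Proof of (\ref{move})]
Now $|V|\leq\beta^{-b-\ell}$. Consider the amplitude $\Theta(\varphi)=\chi_{s+1}P_{a,b}$ in (\ref{Hs}). If it is nonzero somewhere on $V$, Lemma \ref{curve} at that point shows that $Y$ is regular. The same lemma at $\varphi_0$ then gives, on $V$,
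\[
|\Theta|+|V||\Theta'|\leq CRr^\ell,\qquad
|y_b(\varphi)-(\Psi Y)(\beta^b(\varphi-\varphi_0))|\leq\beta^{-K\ell/2}.
\]
By (\ref{crude}) and the choice of $K$, replacing $y_b$ by its Taylor polynomial changes $Z_s$ by $O(\beta^{-4n})$ in the norm that defines $\cM$. After this replacement, integration by parts bounds $|Z_s(V,Y)|$ by
\[
CRr^\ell\,\mathbf 1(Y\text{ regular})\Big(|Z_{s+1}(V,\Psi Y)|+\frac1{|V|}\int_V|Z_{s+1}([\varphi_0,\varphi],\Psi Y)|\,d\varphi\Big).
\]
The function $Z_{s+1}$ is independent of the $\omega_j$ in block $s+1$. Minkowski's inequality and Lemma \ref{jets} give (\ref{move}), since $Re^{3\ell/2q}=e^{O(\varepsilon\ell)}$.
\end{pf}

\begin{pf}[Proof of (\ref{k3})]
Put $\sigma_0=\lceil\varepsilon S\rceil\geq2$, so that $\varepsilon n/2\leq\sigma_0\ell\leq2\varepsilon n$. Use (\ref{move}) to pass from $\cM(0,\sigma_0)$ to $\cM(\sigma_0-1,\sigma_0)$. Then alternate (\ref{split}) and (\ref{move}) until $\cM(S-1,S)$ is reached. By (\ref{crude}), $\cM(S-1,S)\leq\beta^{-n}e^{O(\varepsilon n)}$. Each inequality is used fewer than $S$ times, and the additive errors contribute $O(\beta^{-2n})$. Hence
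\begin{equation}\label{M0}
\cM(0,\sigma_0)\leq r^n(\beta/r)^{n/2}\beta^{-n}e^{O(\varepsilon n)}=(r/\beta)^{n/2}e^{O(\varepsilon n)}.
\end{equation}

It remains to return to the true initial data $y_0$. Let $|V|\leq\beta^{-\sigma_0\ell}$, and let $K_0$ be the least integer with $\beta^{-K_0\varepsilon/2}\leq(C_0\beta)^{-1}$. It is of order $1/\varepsilon$, so $K_0\leq K$. Consider those $Y$ whose coefficients up to order $K_0$ are within $(C_0\beta)^{-n}$ of the Taylor coefficients of $y_0$ at $\varphi_0$, and whose other coefficients lie in $[-1,1]$. They form a subset of $\cB_1$ of volume at least $e^{-O(n/\varepsilon)}$. For each of them, (\ref{crude}) gives $|Z_0(V,Y)-\int_VfG_n|\leq C\beta^{-n}|V|$. Therefore
\[
\Big\|\int_VfG_n\,d\varphi\Big\|_{L^{2q}(\nu)}\leq e^{O(n/(\varepsilon q))}\cM(0,\sigma_0)+C\beta^{-n}|V| .
\]
Since $q\geq\varepsilon^{-2}$ and $U$ is a union of $e^{O(\varepsilon n)}$ such intervals, (\ref{k3}) follows from (\ref{M0}).
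\end{pf}

\section{The Distribution of the Taylor Coefficients}\label{JET}

We prove Lemma \ref{jets}. We have $\Psi=\Psi_b\circ\cdots\circ\Psi_{a+1}$, where $\Psi_jY$ is the Taylor polynomial of $u\mapsto\Phi_j(\varphi_0+\beta^{-j}u,Y(u/\beta))$. The map $\Psi_j$ is a triangular diffeomorphism of $\cJ$, and the diagonal entries of its derivative are $P_j\beta^{-i}$, $0\leq i\leq K$. Its average action on densities is
\[
\cT_jF=\E\big[(F/\mathrm{Jac}\,\Psi_j)\circ\Psi_j^{-1}\big].
\]
The operator $\cT_j$ is positive and preserves integrals. Its norm on $L^\infty$ is at most a constant $C_K\geq1$ that does not depend on $\eta$ or $L$.

As $(j,\varphi_0)\to(\infty,\varphi_*)$, the map $\Psi_j$ approaches
\begin{equation}\label{ideal}
Y\mapsto Y(u/\beta)+\kappa(\varphi_*,Y(u/\beta)+\tau_j)+c_j+2\beta u\pmod{u^{K+1}},
\end{equation}
where $c_j=2\beta^{j+1}\varphi_0$. The approximation is uniform on compact sets, and it holds also for the inverses and Jacobians. Let $\cT^{(N)}$ be the action on densities of $N$ maps (\ref{ideal}), with independent \emph{uniform} $\tau_j$ and arbitrary constants $c_j$. We first show that $\cT^{(N)}$ is smoothing. The idea, that repeated averaging along analytic curves produces a density, is familiar from Ricci and Stein \cite{RS}.

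\begin{lemma}\label{smooth}
Let $N_0=(K+1)^2$. There is $\vartheta=\vartheta(K)>0$ such that, for every compact $\cK\subset\cJ$ and every $M\geq1$,
\[
\sup_{\cK}\cT^{(MN_0)}F\leq C\big(\delta^{\vartheta M}\|F\|_\infty+\delta^{-N_0-1}\|F\|_1\big)
\]
for all continuous $F\geq0$ and $0<\delta<1$. The constant does not depend on $F$, $\delta$ or the $c_j$.
\end{lemma}

\begin{pf}
Follow the inverse maps from a point $X_0\in\cK$, keeping the variable $u$ of $X_0$, and compute modulo $u^{K+1}$. The inverse of $w\mapsto Aw+B\bar w$ is $w\mapsto\bar Aw-B\bar w$. So the point reached after $l$ steps is, up to a nonrandom translation and the dilation $u\mapsto\beta^lu$, the polynomial $X_l=2\arg w_l$, where now
\[
w_0=e^{\ii X_0/2},\qquad w_l=\bar Aw_{l-1}-Be^{-\ii(\tau_l+b_lu)}\bar w_{l-1}.
\]
The $\tau_l$, relabeled and shifted, are independent and uniform. The numbers $b_l=-2\sum_{j=1}^l\beta^{2-j}$ are distinct. It suffices to bound $\E F(X_{MN_0})$. The chain rule gives
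\begin{equation}\label{dX}
\frac{\partial X_N}{\partial\tau_l}=-\frac{\Xi_l}{|w_N|^2},\qquad\Xi_l=|w_l|^2-|w_{l-1}|^2\qquad(l\leq N).
\end{equation}

\emph{For some $\tau$, the vectors $\Xi_1,\ldots,\Xi_{N_0}$ span $\R^{K+1}$.} To see this, suppose $\tau_1,\ldots,\tau_j$ have been chosen. The average of $w_l^2$ over $\tau_l$ is $\bar A^2w_{l-1}^2$. The average of $e^{-\ii\tau_l}\Xi_l$ over $\tau_l$ is $-\bar A\bar Be^{\ii b_lu}w_{l-1}^2$. For $l>j$, the average of $e^{-\ii\tau_l}\Xi_l$ over $\tau_{j+1},\ldots,\tau_l$ is thus a nonzero multiple of $e^{\ii b_lu}w_j^2$. For $j<l\leq j+K+1$ these vectors span $\mathbb C^{K+1}$, by Vandermonde's determinant and $w_j(0)\neq0$. Hence no proper real subspace contains all these $\Xi_l$ for all choices of the next $K+1$ phases. We can therefore raise the dimension of the span every $K+1$ steps until it is full.

Let $\mathcal G(\tau)$ be the sum of the squares of the maximal minors of $(\Xi_1,\ldots,\Xi_{N_0})$. It is a trigonometric polynomial whose degree is bounded in terms of $K$. Its maximum is positive and continuous in $X_0$, hence bounded below on compact sets. The Remez inequality, applied one variable at a time, gives
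\[
\mathrm{Prob}(\mathcal G<\delta^2)\leq C\delta^\vartheta,\qquad\vartheta=\vartheta(K)>0 .
\]
Cover $\{\mathcal G\geq\delta^2\}$ by $O(\delta^{-N_0})$ cubes of side $c\delta$. By (\ref{dX}), at some point of each cube the derivative of $X_{N_0}$ in some $K+1$ of the variables has least singular value at least $c'\delta$. Second derivatives are bounded. For small $c$, the map $X_{N_0}$ is therefore injective in these variables throughout the cube, with Jacobian at least $c''\delta$. Thus
\[
\E\big[F(X_{N_0})\mathbf 1(\mathcal G\geq\delta^2)\big]\leq C\delta^{-N_0-1}\|F\|_1 .
\]

Now take $M$ consecutive groups of $N_0$ steps. All intermediate points stay in a compact set. The probability that $\mathcal G<\delta^2$ in every group is at most $C\delta^{\vartheta M}$. On the event that $\mathcal G\geq\delta^2$ in a given group, condition on the phases of the other groups and use the last bound. The later steps form a diffeomorphism with Jacobian bounded below, so they change $\|F\|_1$ by a bounded factor.
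\end{pf}

\begin{lemma}\label{stretch}
For every compact $\cK\subset\cJ$ there are $N$, $j_0$ and a neighborhood of $\varphi_*$ such that
\[
\sup_\cK\cT_{j+N}\cdots\cT_{j+1}\mathbf 1_\cK\leq e^N
\]
for all $j\geq j_0$ and all $\varphi_0$ in that neighborhood.
\end{lemma}

\begin{pf}
Fix a continuous $F\geq\mathbf 1_\cK$ of compact support, and $M\geq1$ with $\vartheta M\geq(2N_0+2)\log C_K$. Apply Lemma \ref{smooth} to $\cT^{(N-MN_0)}F$, with $\delta=e^{-N/(2N_0+2)}$. This function has integral $\|F\|_1$ and supremum at most $C_K^N\|F\|_\infty$. We obtain $\sup_\cK\cT^{(N)}F\leq Ce^{N/2}$, with $C$ independent of $N$. Fix $N$ so that this is at most $e^N/2$.

The functions of $(\tau_1,\ldots,\tau_N)$ averaged in $\cT^{(N)}F(Y)$ form a compact family as $Y\in\cK$ and the $c_j$ (mod $2\pi$) vary. The lemma now follows from (\ref{equi}) and the approximation (\ref{ideal}).
\end{pf}

\begin{pf}[Proof of Lemma \ref{jets}]
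We first show that, for regular $Y\in\cB_3$, the points $Y^{(j)}=\Psi_j\circ\cdots\circ\Psi_{a+1}Y$ usually lie in a fixed compact set. Put $e_l=|\Delta_{\lceil l/L\rceil}|$, so that $\sum_{a<l\leq b}e_l\leq2\eta\ell$. Call $j\in(a,b]$ \emph{tame} if
\[
R(j-a+1)(r/\beta)^{(j-a)/2}\leq1
\]
and
\[
\sum_{i<l\leq j}e_l\leq\tfrac12(j-i)\log(\beta/r)\qquad\text{for all }a\leq i<j .
\]
The first condition fails for $O(\log R)$ indices. By the weak type $(1,1)$ maximal inequality, the second fails for $O(\eta\ell)$ indices. So at most $\eta'\ell$ indices are not tame, where $\eta'=C_1S\eta$ and $C_1$ depends only on $\beta/r$. We require $\eta$ to be so small that $C_K^{2\eta'}\leq e$.

If $j$ is tame, then $P_{i,i'}\leq C(r\beta)^{(j-i)/2}$ for $a\leq i\leq i'\leq j$. Lemma \ref{stab} on $[a,j]$ then applies for $|h|\leq c\beta^{-j}$, with $|z|\leq CR\beta^a|h|$ and
\[
\Sigma\leq C\beta^j|h|\Big(R(j-a+1)(r/\beta)^{(j-a)/2}+\sum_{k\geq0}(k+1)(r/\beta)^{k/2}\Big)\leq C\beta^j|h| .
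\]
By Cauchy's estimates, $Y^{(j)}$ lies in a compact set $\cK$ that depends on $K$ and $L$ but not on $n$. Take $N$, $j_0$ and the neighborhood from Lemma \ref{stretch}.

Some residue class mod $N$ contains at most $\eta'\ell/N$ indices that are not tame. The indices in this class cut $(a,b]$ into stretches of length $N$, and at most two end pieces of length at most $N$. All but $2\eta'\ell/N$ of the stretches begin and end with $Y^{(j)}\in\cK$. There are at most $N2^\ell$ ways to choose the class and the set of such stretches. Fix one choice, start from the density $\mathbf 1_{\cB_3}$, and use the independence of the $\Psi_j$. Each chosen stretch beyond $j_0$ multiplies the supremum of the density by at most $e^N$. Every other step multiplies it by at most $C_K$.

Summing over the choices, the averaged image of Lebesgue measure on the regular $Y\in\cB_3$ has density at most
\[
N2^\ell e^\ell C_K^{2\eta'\ell+3N+j_0}\leq C(2e^2)^\ell\leq e^{3\ell}.
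\]
This image is carried by $\cB_1$, which completes the proof.
\end{pf}

\section{The Integrable Correction Is Necessary}

\begin{proposition}\label{false}
For each $p$ there are an interval $\Lambda$ around $0$ and a number $\beta_0$ with the following property. For every $\beta\geq\beta_0$ there is $\gamma<\frac12\min_\Lambda\alpha$ such that the bound $\widehat{f^2\mu}(t)=O(|t|^{-\gamma})$ fails for every $\omega$, every $\phi$ and every nonzero real $f\in C_0^\infty(\Lambda)$.
\end{proposition}

\begin{pf}
Choose a compact $\Lambda$ and a number $r_1$ with $\max_\Lambda r<r_1<\min_\Lambda(2r-1)$. For large $\beta$ and then large $n$, differentiation of (\ref{rec}) gives
\[
x_{n+1}'\geq\beta^{n+1},\qquad|x_{n+1}''|\leq C\beta^{2n},\qquad|Q_n'|\leq C\beta^nQ_n,\qquad Q_n\leq C^n,
\]
with $C$ independent of $\beta$. Put $N_n=\int f^4Q_n^2\,d\varphi$. By (\ref{means}), $P^2=2r-1+\partial_xh$ with $h$ smooth and periodic in $x$. One integration by parts in $\varphi$ gives
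\[
N_{n+1}\geq\big(\min_\Lambda(2r-1)-C/\beta\big)N_n-C_f(C/\beta)^n .
\]
Since $\int f^2d\mu_n\to\int f^2d\mu>0$, we have $\liminf N_n>0$. For large $\beta$ it follows that $N_n\geq cr_1^n$.

Suppose the bound holds with some $\gamma<1/2$. Let $k_T$ be a Gaussian probability density of width $1/T$, where $T=\beta^{(1-\varepsilon)n}$. The function $Q_n$ changes by a bounded factor over distances $\beta^{-n}$. By (\ref{jack}) with $k$ large and (\ref{dens}), we have, uniformly on $\Lambda$,
\[
(f^2\mu)*k_T=(f^2\mu_n)*k_T+o(1)\geq c\beta^{-\varepsilon n}f^2Q_n-o(1).
\]
Plancherel's theorem then gives $r_1^n\beta^{-2\varepsilon n}\leq CT^{1-2\gamma}$. Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain $2\gamma\leq1-\log r_1/\log\beta$. The right side is strictly less than $\min_\Lambda\alpha$.
\end{pf}

\begin{thebibliography}{CMW3}

\bibitem[ARW]{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang, Absolutely continuous convolutions and projections of fractal measures, arXiv:2609.36035.

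\bibitem[An]{An} P. W. Anderson, Absence of diffusion in certain random lattices, Phys. Rev. \textbf{109} (1958).

\bibitem[CMW1]{CMW1} S. L. Carvalho, D. H. U. Marchetti and W. F. Wreszinski, On the uniform distribution of the Pr\"ufer angles and its implication to a sharp spectral transition of Jacobi matrices with randomly sparse perturbations, arXiv:1006.2849.

\bibitem[CMW2]{CMW2} S. L. Carvalho, D. H. U. Marchetti and W. F. Wreszinski, Sparse block--Jacobi matrices with exact Hausdorff dimension, arXiv:0908.0560.

\bibitem[CMW3]{CMW3} S. L. Carvalho, D. H. U. Marchetti and W. F. Wreszinski, Pointwise decay of Fourier--Stieltjes transform of the spectral measure for Jacobi matrices with faster--than--exponential sparse perturbations, arXiv:1010.5274.

\bibitem[DGS]{DGS} D. Damanik, A. Gorodetski and B. Solomyak, Absolutely continuous convolutions of singular measures and an application to the square Fibonacci Hamiltonian, Duke Math. J. \textbf{164} (2015).

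\bibitem[Ka]{Ka} J.--P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem[KS]{KS} J.--P. Kahane and R. Salem, Sur la convolution d'une infinit\'e de distributions de Bernoulli, Colloq. Math. \textbf{6} (1958).

\bibitem[KR]{KR} D. Krutikov and C. Remling, Schr\"odinger operators with sparse potentials: asymptotics of the Fourier transform of the spectral measure, Commun. Math. Phys. \textbf{223} (2001).

\bibitem[MW]{MW} D. H. U. Marchetti and W. F. Wreszinski, Anderson--like transition for a class of random sparse models in $d\geq2$ dimensions, arXiv:1106.4852.

\bibitem[Ma]{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995, Chapter 9.

\bibitem[NPS]{NPS} F. Nazarov, Y. Peres and P. Shmerkin, Convolutions of Cantor measures without resonance, Israel J. Math. \textbf{187} (2012).

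\bibitem[O1]{O1} OpenAI, Absolutely continuous spectrum for weak--disorder Anderson models in dimensions at least three, preprint (2026), github.com/openai/math.

\bibitem[O2]{O2} OpenAI, Pure--point spectrum for the two--dimensional Anderson model at every positive disorder, preprint (2026), github.com/openai/math.

\bibitem[Pe]{Pe} D. B. Pearson, Singular continuous measures in scattering theory, Commun. Math. Phys. \textbf{60} (1978).

\bibitem[Pi]{Pi} L. B. Pierce, On superorthogonality, arXiv:2007.10249.

\bibitem[RS]{RS} F. Ricci and E. M. Stein, Harmonic analysis on nilpotent groups and singular integrals II, J. Funct. Anal. \textbf{78} (1988).

\bibitem[Si]{Si} B. Simon, Operators with singular continuous spectrum VII. Examples with borderline time decay, Commun. Math. Phys. \textbf{179} (1996).

\bibitem[Zl]{Zl} A. Zlato\v{s}, Sparse potentials with fractional Hausdorff dimension, J. Funct. Anal. \textbf{207} (2004).

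\end{thebibliography}

\end{document}
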